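\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Elastic Analog of the Klein Paradox: Exact Breakdown Thresholds and
Pair Production Rates in a Medium with Topological Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A potential step higher than twice the rest energy creates pairs from the Dirac
vacuum. It has recently been proposed that this process be viewed as the
deterministic breakdown of an elastic medium into defects of opposite winding.
We establish such a mechanism for an explicit class of media, lossless strings on
a periodic substrate, and determine its threshold. A sharp step of height $V_0$
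forces \emph{every} finite-energy motion to produce pairs at a positive rate if
and only if $V_0$ exceeds an explicit value $V_c$. This value is always larger
than $V_K=2Mc^2$, where $M$ is the defect mass. For $V_0\ge V_K$, every long-time
rate $\Gamma$ obeys $|Z\Gamma-(V_0^2-V_K^2)^{1/2}|\le(V_c^2-V_K^2)^{1/2}$, with
$Z$ fixed by the impedance and the period of the medium. In the brittle limit
$V_c\to V_K$ this becomes an exact rate law, independent of the initial state.
For steps of bounded slope we find the optimal stability boundary, which joins the
Klein threshold to a critical Schwinger field. For the sine-Gordon medium we show
that a narrow monotone step of any shape produces pairs indefinitely as soon as
its last equilibrium disappears. The proofs use neither integrability nor
perturbation theory.
\end{abstract}

\maketitle

\section{Introduction}

The Klein Paradox \cite{Klein} concerns a Dirac particle at a potential step
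higher than $2mc^2$. Field theory resolves it by pair creation
\cite{Hansen,Calogeracos}, and for wide steps the same process becomes the
Sauter--Schwinger effect \cite{Schwinger}. The quantum rate for a general static
step can now be obtained from spatial kinetic equations \cite{Aleksandrov}.

Classical media reproduce the wave-mechanical part of this physics. Klein
tunneling has been observed in phononic crystals \cite{Jiang} and resonator
chains \cite{Zhang}. Those experiments measure the transmission of a linear wave
supplied from outside.

Tinoco V\'azquez \cite{Tinoco} has proposed a stronger analogy. Particles are
defects of an elastic medium, antiparticles have inverted winding, and a stress
above $2mc^2$ tears the medium into pairs. The equations solved in
Ref.~\cite{Tinoco} are those of Dirac theory, and the breakdown enters as their
interpretation. Whether an elastic equation of motion behaves in this way, at
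what threshold, and at what rate, is left open there.

Several ingredients are known. Kinks of the quantum sine-Gordon field describe
Dirac fermions \cite{Coleman}, and this equivalence has been used to compute the
Schwinger current at small mass \cite{Gralla}. The classical equation describes
long Josephson junctions, where the largest edge load that admits a \emph{static}
solution was found long ago \cite{Ferrell,Owen}; see Ref.~\cite{Barone} for other
ways of feeding the current. The generation of kinks by a local drive has been
treated perturbatively and numerically \cite{Sakai,Kivshar}. The absence of a
static solution, however, does not by itself imply pair production. A lossless
medium might oscillate forever, or be held back by the defects and radiation it
has already emitted.

In this work we prove three results.
\begin{enumerate}
\item The pair production rate of every finite-energy motion satisfies explicit
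upper and lower bounds (Theorem~\ref{th:rate}). For a sharp step the lower bound
gives the exact threshold, and the two bounds merge in the brittle limit.
\item Among monotone steps of given maximal slope, the linear ramp is the first to
lose equilibrium, at a height given by a quadrature (Theorem~\ref{th:stab}).
\item In the sine-Gordon medium the static and dynamical thresholds coincide for
every monotone step up to an explicit width (Theorem~\ref{th:narrow}).
\end{enumerate}

The model and the static threshold of the sharp step are classical. What is new,
to our knowledge, is the control of the \textbf{undamped dynamics for all initial
data}, together with the extremal property of the ramp. These results confirm the
mechanism proposed in Ref.~\cite{Tinoco} and correct its threshold: in these
media the value $2Mc^2$ is reached only as a limit.

\subsection*{Pedagogical Aim}

The rate law follows from the balance of energy and momentum, so it can be taught
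without second quantization. \textbf{Section~\ref{sec:ped}} contains a comparison
table and exercises. The longer proofs are placed in the appendices.

\section{The Elastic Defect Model}

Consider an infinite string with displacement $\phi(x,t)$, unit density and unit
tension, so that $c=1$. It rests on a substrate with potential $U(\phi)$. We
assume that $U$ is $C^2$, even and of period $a$, with
\begin{equation}
U(0)=0,\qquad U''(0)>0,\qquad U'>0\ \text{ on }(0,a/2).
\end{equation}
We write $s=\sqrt{2U}$ and $y_+=\max(y,0)$. The elastic energy is
\begin{equation}
E(t)=\int e\,dx,\qquad e=\tfrac12\phi_t^2+\tfrac12\phi_x^2+U(\phi).
\end{equation}

\subsection{Dispersion and Defect Mass}

Small waves obey $\omega^2=k^2+U''(0)$. A defect (kink) solves $\phi'=s(\phi)$ and
joins neighboring minima of $U$. An antidefect solves $\phi'=-s(\phi)$. Both have
mass $M=\int_0^a s(u)\,du$. Four constants of the medium will appear:
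\begin{equation}\label{eq:const}
V_K=2M,\qquad V_c=2a\max s,\qquad \cE_c=a\max U',\qquad Z=2a^2 .
\end{equation}
For a string of density $\mu$ and wave speed $c$, one has $V_K=2Mc^2$ and
$Z=2\mu ca^2$. The ratio $V_c/V_K$ is the maximum of $s$ divided by its mean, so
\begin{equation}
V_c>V_K .
\end{equation}
The sine-Gordon medium, $U=1-\cos\phi$, is the continuum limit of a chain of
pendulums. It has $a=2\pi$, $M=8$, $\cE_c=2\pi$ and $V_c=\pi M$.

\subsection{Topological Charge and Pair Number}

The density of winding is $\phi_x/a$. At finite energy the limits
$\phi(\pm\infty,t)$ are multiples of $a$ and do not depend on time. Therefore
\begin{equation}
N(t)=\frac{\phi(0,t)-\phi(0,0)}{a}
\end{equation}
is the winding gained by the half-line $x<0$, while $x>0$ gains $-N(t)$. It counts
the net number of pairs separated across the origin.

We do not assume that $N(t)/t$ converges. A \emph{rate} of a motion is any limit
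$\Gamma=\lim N(t_j)/t_j$ with $t_j\to\infty$. Our bounds hold for all rates, and
hence for both the lower and the upper limit of $N(t)/t$.

\section{The Klein Potential as a Mechanical Load}

Let $V(x)$ be nondecreasing, with $V=0$ for $x<0$ and $V=V_0>0$ for $x>L$. Either
$L=0$ (the \emph{sharp step}), or $L>0$ and $V$ is Lipschitz. We couple $V$ to the
winding density through the energy $\int V\phi_x\,dx/a$, as an electrostatic
potential couples to charge. The equation of motion is
\begin{equation}\label{eq:eom}
\phi_{tt}-\phi_{xx}+U'(\phi)=F(x),\qquad F=V'/a\ge0 .
\end{equation}
The step is thus a static load of total force $V_0/a$.

A \emph{motion} is a finite-energy solution of Eq.~\eqref{eq:eom}, and an
\emph{equilibrium} is a time-independent motion. We say that the medium
\begin{itemize}
\item \textbf{breaks down} if every motion has $\liminf_{t\to\infty}N(t)/t>0$;
\item \textbf{holds} if there is an equilibrium such that all motions starting
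close enough to it in $H^1\times L^2$ satisfy $|N(t)|<1$ forever.
\end{itemize}

\subsection{Energy and Momentum Balance}

With the pressure $\Pi=\frac12\phi_t^2+\frac12\phi_x^2-U(\phi)$,
Eq.~\eqref{eq:eom} gives
\begin{equation}\label{eq:local}
\partial_te-\partial_x(\phi_t\phi_x)=F\phi_t,\qquad
\partial_t(\phi_t\phi_x)-\partial_x\Pi=F\phi_x .
\end{equation}
For the sharp step these laws are used on each side of the origin.
\textbf{Appendix~\ref{app:reg}} justifies them, and the boundary values below, for
all motions. The first law yields
\begin{equation}\label{eq:energy}
E(t)-\int F\phi(x,t)\,dx=\text{const}.
\end{equation}
For a bounded weight $b(x)$ put $P_b=-\int b\,\phi_t\phi_x\,dx$. The
\emph{outward momentum} $P$ corresponds to $b=-1$ for $x<0$, $b=0$ on the step and
$b=1$ for $x>L$. The second law yields
\begin{equation}\label{eq:mom}
\dot P=\Pi(0^-,t)+\Pi(L^+,t).
\end{equation}

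\subsection{The Cost of Winding}

Below, $C$ denotes constants that may depend on the motion but not on time. The
first lemma is a moving version of the Bogomolny bound \cite{Bogomolny}.

\begin{lemma}\label{lem:shell}
If $|b|\le1$, then $E^2\ge P_b^2+(V_K|N|-C)_+^2$.
\end{lemma}

\begin{pf}
Pointwise, $e\ge|\phi_x|\sqrt{\phi_t^2+s(\phi)^2}$. The right side is the length
of the vector $(|\phi_t\phi_x|,\,s(\phi)|\phi_x|)$. The triangle inequality gives
\[
E^2\ge\Big(\int|\phi_t\phi_x|\,dx\Big)^2+\Big(\int s(\phi)|\phi_x|\,dx\Big)^2 .
\]
On each half-line, $\phi$ runs from a fixed value at infinity to $\phi(0,0)+aN$.
Every full period crossed contributes $M$ to the last integral, which is therefore
at least $2M|N|-C$.
\end{pf}

Define
\begin{equation}
W=\sqrt{(V_0^2-V_K^2)_+}\,.
\end{equation}
For $V_0\ge V_K$, this is the total outward momentum of two free defects that
share the energy $V_0$ equally.

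\begin{lemma}\label{lem:growth}
Every motion has $N=O(t)$ and $E=V_0N+O(\sqrt t)$ as $t\to\infty$. If $V_0<V_K$,
then $N$ is bounded. If $N(t_j)/t_j\to\Gamma$, then $\Gamma\ge0$ and
\begin{equation}\label{eq:Pupper}
\limsup_j\frac{|P_b(t_j)|}{t_j}\le\Gamma W\sup|b| .
\end{equation}
\end{lemma}

\begin{pf}
For $0\le x\le L$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:osc}
|\phi(x,t)-\phi(0,t)|\le\sqrt{2LE(t)} .
\end{equation}
Equation~\eqref{eq:energy} then implies $|E-V_0N|\le C(1+\sqrt E)$, and so
$E\le C(1+|N|)$. By Eq.~\eqref{eq:mom}, $\dot P\ge\frac12\phi_t(0,t)^2-2\max U$.
Integrating and using $P\le E$, we get
\[
\frac{a^2N^2}{2t}\le C(1+|N|+t).
\]
Hence $N=O(t)$, and the estimate for $E$ follows. Since $E\ge0$, we have
$\Gamma\ge0$. Lemma~\ref{lem:shell} gives $V_K|N|\le V_0|N|+C(1+\sqrt{|N|})$,
which bounds $N$ when $V_0<V_K$. Finally, dividing the inequality of
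Lemma~\ref{lem:shell} by $t_j^2$ gives Eq.~\eqref{eq:Pupper}.
\end{pf}

\section{Vacuum Instability and Momentum Flux}

Equation~\eqref{eq:Pupper} limits the momentum that the medium can carry away. A
high step, on the other hand, strains the string so much that the pressure at its
edges is positive on average, and momentum must flow out. Comparing the two
statements confines the rate to an interval.

\begin{theorem}[Rate bounds]\label{th:rate}
Let $\Delta=(V_0-\cE_cL)_+^2-V_c^2$. Every rate of every motion satisfies
\begin{equation}\label{eq:main}
(Z\Gamma-W)^2\le W^2-\Delta .
\end{equation}
In particular, the medium breaks down whenever $V_0>V_c+\cE_cL$, and then
$\Gamma\ge\Delta/(2ZW)$.
\end{theorem}

\begin{pf}
Let $\langle\cdot\rangle$ be the average over $0\le t\le t_j$. We estimate the
three contributions to the pressure in Eq.~\eqref{eq:mom}.

By Eq.~\eqref{eq:osc} and $E=O(t)$, both $\langle\phi_t(0,\cdot)\rangle$ and
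$\langle\phi_t(L,\cdot)\rangle$ tend to $a\Gamma$. The two kinetic terms therefore
contribute at least $a^2\Gamma^2+o(1)$.

Next, integrate Eq.~\eqref{eq:eom} across the step and average in time. Since
$\int_0^L\phi_t\,dx=O(\sqrt t)$ and $U'\le\cE_c/a$,
\[
\langle\phi_x(0^-,\cdot)-\phi_x(L^+,\cdot)\rangle\ge\frac{V_0-\cE_cL}{a}+o(1).
\]
By $\frac12(y^2+z^2)\ge\frac14(y-z)^2$, the two strain terms contribute at least
$(V_0-\cE_cL)_+^2/(4a^2)+o(1)$.

The two substrate terms contribute at least $-2\max U=-V_c^2/(4a^2)$. Altogether,
\begin{equation}\label{eq:Plower}
\liminf_j\frac{P(t_j)}{t_j}\ge a^2\Gamma^2+\frac{\Delta}{4a^2}.
\end{equation}
Combining this with Eq.~\eqref{eq:Pupper} and multiplying by $4a^2$ gives
$2Z\Gamma W\ge Z^2\Gamma^2+\Delta$. Both assertions follow.
\end{pf}

\subsection{The Sharp Step}

\begin{corollary}\label{cor:sharp}
A sharp step breaks the medium down if and only if $V_0>V_c$. For $V_0<V_c$ the
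medium holds. For all $V_0\ge V_K$, every rate satisfies
\begin{equation}\label{eq:law}
\boxed{\ \Big|\,Z\Gamma-\sqrt{V_0^2-V_K^2}\,\Big|\le\sqrt{V_c^2-V_K^2}\ }
\end{equation}
For $V_0>V_c$, every limit point $v$ of the mean outward velocity $P(t)/E(t)$
obeys
\begin{equation}\label{eq:vel}
\sqrt{1-V_c^2/V_0^2}\le v\le\sqrt{1-V_K^2/V_0^2}.
\end{equation}
\end{corollary}

\begin{pf}
Setting $L=0$ in Theorem~\ref{th:rate} gives Eq.~\eqref{eq:law} and breakdown above
$V_c$. If $V_0\le V_c$, choose $u\in(0,a/2]$ with $s(u)=V_0/2a$. Join the solution
of $\phi'=s(\phi)$ on $x<0$ to that of $\phi'=-s(\phi)$ on $x>0$ at $\phi(0)=u$.
The result is an equilibrium, so there is no breakdown. That the medium holds for
$V_0<V_c$ is shown at the end of Appendix~\ref{app:stab}.

For Eq.~\eqref{eq:vel}, pass to a subsequence with a rate $\Gamma>0$, so that
$E(t_j)/t_j\to V_0\Gamma$. The upper bound is Eq.~\eqref{eq:Pupper}. The lower
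bound follows because the right side of Eq.~\eqref{eq:Plower} is at least
$\Gamma\sqrt\Delta$.
\end{pf}

There are thus three regimes. Below $V_K$, any motion produces only a bounded
number of pairs. Between $V_K$ and $V_c$, pair production would release energy, but
a barrier protects the vacuum. Above $V_c$, no arrangement of incoming waves or
defects of finite energy can stop the production. Positive winding then accumulates
without bound on the low side of the step, and negative winding on the high side.
This realizes the excess reflected flux described in Ref.~\cite{Tinoco}.

\subsection{The Brittle Limit}

We call a medium \emph{brittle} when $V_c/V_K$ is close to one. Its wells are
narrow and its barriers flat, so a detached piece of string moves almost freely.
An example is the deformable substrate of Peyrard and Remoissenet \cite{Peyrard},
which we write as
\begin{equation}\label{eq:PR}
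U_\alpha(u)=U_m\frac{\sin^2(\pi u/a)}{1-\sin^2\!\alpha\,\cos^2(\pi u/a)},
\qquad 0<\alpha<\frac\pi2 .
\end{equation}
The substitution $y=\cos(\pi u/a)$ in the integral for $M$ gives
$V_K/V_c=2\alpha/(\pi\sin\alpha)$. This ratio tends to the sine-Gordon value
$2/\pi$ as $\alpha\to0$, and to $1$ as $\alpha\to\pi/2$.
Equations~\eqref{eq:law} and \eqref{eq:vel} immediately give the following, with
$c$ restored.

\begin{corollary}[Exact rate law]\label{cor:brittle}
Consider any family of media with fixed $a$ and $M$ along which $V_c/V_K\to1$. The
breakdown threshold of the sharp step tends to $2Mc^2$. For each $V_0>2Mc^2$,
\begin{equation}\label{eq:brittle}
\Gamma\to\frac{\sqrt{V_0^2-4M^2c^4}}{Z},\qquad
v\to c\sqrt{1-\frac{4M^2c^4}{V_0^2}},
\end{equation}
uniformly over all motions and all their limit points.
\end{corollary}

The limiting speed is that of a relativistic particle of mass $M$ and energy
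$V_0/2$. It is also the speed that Griffith's criterion assigns to a single front
in the peeling of a string \cite{Burridge,DalMaso}. Here no front law or traveling
wave has been assumed.

\section{Discussion: From the Klein Step to the Schwinger Limit}

\subsection{Steps of Bounded Slope}

The slope $V'$ plays the role of the electric force. Suppose $V'\le\cE$. For
$\cE>\cE_c$, put $f=\cE/a$ and define, for $0<u<p<a$,
\begin{equation}\label{eq:eta}
m_p(u)=\min\{U(u),\ U(u)-U(p)+f(p-u)\},\qquad
\eta(p)=\int_0^p\frac{U'(u)\,du}{\sqrt{2m_p(u)}} .
\end{equation}
Then set
\begin{equation}
V_b(\cE)=2a\sup_{0<p\le a/2}\eta(p),
\end{equation}
and let $V_b(\cE)=\infty$ for $\cE\le\cE_c$.

\begin{theorem}[Optimal stability boundary]\label{th:stab}
\leavevmode
\begin{enumerate}
\item[(a)] The medium holds under every step with $0\le V'\le\cE$ and
$V_0<V_b(\cE)$.
\item[(b)] The linear ramp of slope $\cE$ has no equilibrium if $V_0>V_b(\cE)$.
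\item[(c)] For $\cE>\cE_c$ one has $V_c<V_b(\cE)\le V_c\,\cE/(\cE-\cE_c)$.
Moreover, $V_b(\cE)\to\infty$ as $\cE\downarrow\cE_c$.
\end{enumerate}
\end{theorem}

The proof is in \textbf{Appendix~\ref{app:stab}}. The curve $V_b$ tends to the
sharp-step threshold as $\cE\to\infty$, and no monotone step is more dangerous than
the sharp one.

At the other end, $\cE_c$ is the exact dynamical critical field. A step with slope
at most $\cE_c$ holds at any height. By Theorem~\ref{th:rate}, a ramp of slope
$\cE>\cE_c$ breaks the medium down once $L>V_c/(\cE-\cE_c)$. For sine-Gordon,
$\cE_c=(\pi/4)Mc^2/\lambda$, where $\lambda=U''(0)^{-1/2}$ is the defect size. This
has the form of the estimate in Ref.~\cite{Tinoco}, with a definite coefficient.

\subsection{Narrow Steps of Arbitrary Shape}

For $L>0$, Theorems~\ref{th:rate} and \ref{th:stab} leave a range of heights
undecided. In the sine-Gordon medium we can close this gap for widths up to about
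$0.88$ times the defect size.

\begin{theorem}[Equilibrium or breakdown]\label{th:narrow}
Let $U=1-\cos\phi$. Fix a nondecreasing Lipschitz shape $V/V_0$ of width
$L\le\ln(1+\sqrt2)$. There is a height $V_*$, with $V_c<V_*\le V_c+\cE_cL$, such
that the medium holds for $V_0<V_*$ and has an equilibrium at $V_0=V_*$. For
$V_0>V_*$, every rate of every motion satisfies
\begin{equation}\label{eq:narrow}
\Gamma\ge\frac{2}{W}\left(\frac{V_0^2}{V_*^2}-1\right)>0 .
\end{equation}
\end{theorem}

Thus the medium breaks down exactly when it has no equilibrium. Vibrations of any
amplitude cannot sustain a load that the static string cannot. The proof, in
\textbf{Appendix~\ref{app:narrow}}, replaces $P$ by a weighted momentum built from
the zero mode of the last equilibrium.

\subsection{Comparison with the Quantum Rate}

For one Dirac channel at a sharp step, with $c=1$, the rate is
\cite{Hansen,Calogeracos,Aleksandrov}
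\begin{equation}
\Gamma_D=\frac1{2\pi\hbar}\int_m^{V_0-m}
\frac{4p_1p_2}{V_0^2-(p_1-p_2)^2}\,d\epsilon ,
\end{equation}
where $p_1=\sqrt{\epsilon^2-m^2}$ and $p_2=\sqrt{(V_0-\epsilon)^2-m^2}$. For high
steps $\Gamma_D\sim V_0/2\pi\hbar$, while Eq.~\eqref{eq:law} gives
$\Gamma=V_0/Z+O(1)$ in every medium. The leading terms agree when $a^2=\pi\hbar$,
which is Coleman's free-fermion condition \cite{Coleman}.

The agreement does not extend to the threshold. The integrand above is at most one,
so $\Gamma_D\le(V_0-2m)/2\pi\hbar$, whereas Eq.~\eqref{eq:brittle} starts as a
square root. Nor does the classical medium produce the Schwinger exponential. By
Theorem~\ref{th:stab}, its rate near the vacuum is exactly zero in a weak field.
The exponential appears when the string is allowed to tunnel \cite{Maki}.

\section{Pedagogical Implementation: What the Analogy Captures}
\label{sec:ped}

\subsection{A Comparison for the Classroom}

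\textbf{Table~\ref{tab}} separates the features of pair creation that follow from
relativistic mechanics and topology from those that need quantum theory.

\begin{table}[h]
\caption{Dirac theory and the classical string.}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Dirac theory} & \textbf{Elastic medium}\\ \hline
Antiparticle & Opposite charge & Opposite winding\\
Sharp-step threshold & $2mc^2$ & $V_c>2Mc^2$, with equality in the brittle limit\\
Rate for a high sharp step & $V_0/2\pi\hbar$ & $V_0/Z$\\
Weak field & Exponentially small rate & Vacuum holds for $\cE\le\cE_c$\\ \hline
\end{tabular}
\end{table}

\subsection{Exercises}

\begin{itemize}
\item \textbf{Exercise 1 (The barrier).} For a sharp step, minimize the static
energy at fixed $\phi(0)$. Show that the result is unbounded below for $V_0>V_K$
but has local minima for $V_0<V_c$.
\item \textbf{Exercise 2 (Equality).} Replace $U$ by a positive constant away from
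its zeros. Show that $\phi=(a\Gamma t-V_0|x|/2a)_+$ saturates both
Eq.~\eqref{eq:Pupper} and Eq.~\eqref{eq:Plower} when $Z\Gamma=W$.
\item \textbf{Exercise 3 (Pendulums).} For the sine-Gordon medium and a sharp step,
use Eq.~\eqref{eq:law} to find a height above which $Z\Gamma$ is within ten percent
of $W$ for every initial state.
\end{itemize}

\section{Conclusion}

We have shown that a static potential step can force a lossless elastic medium to
emit defects of opposite winding forever, whatever its initial state. For a sharp
step the threshold is exactly $V_c$, and the rate is confined by
Eq.~\eqref{eq:law}. In the brittle limit the threshold becomes $2Mc^2$ and the rate
becomes $\sqrt{V_0^2-4M^2c^4}/Z$. The stability curve $V_b(\cE)$ connects this
Klein regime to a critical field.

Three questions remain open. We have not proved that $N(t)/t$ converges in a fixed
medium. We have not decided whether a large disturbance can start sustained
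production when $V_K<V_0\le V_c$. Finally, the equality of the static and dynamical
thresholds is proved for sharp steps in all our media and for narrow steps in the
sine-Gordon medium, but not for general steps of finite width.

\appendix

\section{Motions of Finite Energy}\label{app:reg}

The function $U'$ is Lipschitz and satisfies $U'^2\le CU$. Iteration of
d'Alembert's formula therefore gives, for all finite-energy data, a unique global
solution with $(\phi-\phi(\cdot,0),\phi_t)$ continuous in $H^1\times L^2$. The
sharp step contributes the term $(V_0/2a)(t-|x|)_+$ to that formula, which has
finite energy.

The combinations $A_\pm=\phi_t\pm(\phi_x+V/a)$ satisfy
$(\partial_t\mp\partial_x)A_\pm=-U'(\phi)$, so
\begin{equation}
A_\pm(x,t)=A_\pm(x\pm t,0)-\int_0^tU'\big(\phi(x\pm(t-\tau),\tau)\big)\,d\tau .
\end{equation}
The first term is a translate of a locally square-integrable function, and the
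second is continuous. Hence $\phi_t(x,\cdot)$ and $\phi_x(x,\cdot)+V(x)/a$ depend
continuously on $x$ as elements of $L^2(0,T)$. This defines the boundary values in
the text. For the sharp step it also gives $\phi_x(0^-,t)-\phi_x(0^+,t)=V_0/a$.

Wherever $F$ is bounded, $\phi_t\pm\phi_x$ is absolutely continuous along almost
every characteristic, with derivative $F-U'(\phi)$. The chain rule applied to
$(\phi_t\pm\phi_x)^2$ gives Eq.~\eqref{eq:local} in the sense of distributions.
Fluxes at infinity are removed by a cutoff, since they are bounded by the
integrable density $e$.

\section{Stability under Steps of Bounded Slope}\label{app:stab}

We prove Theorem~\ref{th:stab}, starting from a simple observation.

\begin{lemma}\label{lem:sign}
Let $\phi$ be $C^1$ and $G$ absolutely continuous on an interval. Suppose that
$G'=g\phi'$, where $g$ does not change sign, and that $\phi'\ne0$ wherever $G>0$.
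If $G\le0$ at two points, then $G\le0$ between them.
\end{lemma}

\begin{pf}
On a component of $\{G>0\}$ between the two points, $\phi'$ has one sign, so $G$ is
monotone. But $G$ vanishes at both ends of the component, a contradiction.
\end{pf}

For an equilibrium, $H=\frac12\phi'^2-U(\phi)$ vanishes outside the step and
satisfies $H'=-F\phi'$. Lemma~\ref{lem:sign} gives
\begin{equation}\label{eq:grad}
|\phi'|\le s(\phi).
\end{equation}

\subsection{The Linear Ramp: Parts (c) and (b)}

Let $f>f_c=\max U'$. The two expressions in $m_p$ agree at $u_1=p-U(p)/f\in(0,p)$.
The first is the smaller for $u<u_1$, and the second for $u>u_1$. Put
$\ell(p)=\int_{u_1}^p du/\sqrt{2m_p}$. Since $m_p'=U'-f$ on $(u_1,p)$,
\begin{equation}\label{eq:ell}
\eta(p)=s(u_1)+\int_{u_1}^p\frac{U'\,du}{\sqrt{2m_p}}=f\ell(p).
\end{equation}
Thus $\eta\le\max s+(f_c/f)\eta$, which is the upper bound in (c). Next, $m_p\le U$
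with strict inequality near $p$, so $\eta(a/2)>s(a/2)$. This is the lower bound.
Finally, choose $p\in(0,a/2)$ with $U'(p)=f_c$. At $f=f_c$ we have
$m_p(u)\le C(p-u)^2$, so $\eta(p)\to\infty$ as $f\downarrow f_c$ by monotone
convergence. This proves (c).

Now let $\phi$ be an equilibrium with $F=f$ on $[0,L]$. There
$H=-f(\phi-\phi(0))$, and $H(L)=0$ gives $\phi(L)=\phi(0)$. Since
$\phi''=U'-f<0$, the function $\phi$ has a single peak $p$, and $\phi'(0)>0$. Hence
$U(\phi)=\frac12\phi'^2-H>0$ on $[0,L]$. After a shift by a multiple of $a$, we may
assume $0<\phi<a$ there.

Evaluating $H$ at the peak gives $\phi(0)=u_1$, and then $\phi'^2=2m_p(\phi)$ on
both flanks. Therefore $L=2\ell(p)$ and $V_0=afL=2a\eta(p)$. If $p>a/2$, then
$\eta(p)\le\eta(a/2)$, because $U'<0$ on $(a/2,a)$ and $m_p(u)$ is nondecreasing in
$p$. In all cases $V_0\le V_b$, which proves (b).

\subsection{Arbitrary Profiles: Part (a)}

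By (c), it is enough to treat $\cE>\cE_c$. Fix $p\le a/2$ with $V_0<2a\eta(p)$.
With $S(u)=\int_0^{|u|}s$, define on $H^1(0,L)$
\begin{equation}\label{eq:I}
I[\phi]=\int_0^L\Big(\tfrac12\phi'^2+U(\phi)-F\phi\Big)dx+S(\phi(0))+S(\phi(L)).
\end{equation}
Since $\frac12\phi'^2+U\ge s|\phi'|$, the static energy
$\int_{\mathbb R}(\frac12\phi'^2+U-F\phi)\,dx$ of a function vanishing at infinity
is at least $I$. Equality holds when the function is continued outside $[0,L]$ by
monotone tails with $|\phi'|=s(\phi)$.

By the direct method, $I$ attains a minimum $I_0$ on the set $\max|\phi|\le p$, and
a minimum $I_1$ on the set $\max|\phi|=p$. We claim that $I_1>I_0$.

Suppose not. Since $I[|\phi|]\le I[\phi]$, there is then a minimizer $\phi\ge0$ of
the first problem that touches $p$. Continue it by its tails. Downward variations
are admissible, so $\phi''\ge U'(\phi)-F$ as distributions on $\mathbb R$, with
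equality where $\phi<p$. Thus $\phi'$ can only jump upward, and both one-sided
derivatives vanish at a contact point.

Let $x_1$ be the first contact point. On $(-\infty,x_1]$ consider $H$ and
\[
\tilde H=\tfrac12\phi'^2-\big[U(\phi)-U(p)+f(p-\phi)\big].
\]
The bracket is nonnegative because $f>f_c$. We have $H'=-F\phi'$ and
$\tilde H'=(f-F)\phi'$, with $0\le F\le f$. Far to the left, $H=0$ and
$\tilde H\to U(p)-fp<0$. At $x_1$, $H=-U(p)$ and $\tilde H=0$.
Lemma~\ref{lem:sign} applies to both functions and gives $\phi'^2\le2m_p(\phi)$.
Since $U'\ge0$ on $[0,p]$,
\[
\int_{-\infty}^{x_1}F\,dx=\int_{-\infty}^{x_1}U'(\phi)\,dx
\ge\int_{\{x<x_1,\ \phi>0\}}\frac{U'(\phi)|\phi'|}{\sqrt{2m_p(\phi)}}\,dx\ge\eta(p).
\]
The same bound holds to the right of the last contact point. Adding the two gives
$V_0/a\ge2\eta(p)$, a contradiction.

So $I_1>I_0$. A minimizer therefore does not touch the constraint, and its
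continuation is an equilibrium. A motion that starts close to it has
$\max_{[0,L]}|\phi|<p$ initially, and its conserved energy \eqref{eq:energy} is
below $I_1$. By continuity it never reaches $\max_{[0,L]}|\phi|=p$. Hence
$|N|<2p/a\le1$, which proves (a).

For the sharp step, $I$ reduces to $2S(u)-V_0u/a$ with $u=\phi(0)$. If $V_0<V_c$,
its derivative at $u=a/2$ is positive, and $I(-a/2)>I(a/2)$. Hence $I_1>I_0$ with
$p=a/2$, and the same argument shows that the medium holds. \hfill$\square$

\section{Breakdown beyond the Last Equilibrium}\label{app:narrow}

We prove Theorem~\ref{th:narrow}. The continuation argument is standard
\cite{Crandall}. Weighted momenta are due to Morawetz \cite{Morawetz}, and Lacey
\cite{Lacey} used the zero mode at a fold to prove runaway in parabolic equations
with convex nonlinearity. Our nonlinearity is periodic, so we need a weight that
controls all values of $\phi$.

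\subsection{The Critical Equilibrium}

Use the functional \eqref{eq:I} with $S(u)=4-4\cos(u/2)$, which agrees with the
earlier definition for $|u|\le2\pi$. Its critical points extend to equilibria by
the tails $\phi'=2\sin(\phi/2)$ on the left and $\phi'=-2\sin(\phi/2)$ on the
right. Its Hessian is
\[
Q[\theta]=\int_0^L(\theta'^2+\theta^2\cos\phi)\,dx
+\theta(0)^2\cos\tfrac{\phi(0)}2+\theta(L)^2\cos\tfrac{\phi(L)}2 .
\]

At $V_0=0$, the solution $\phi=0$ has $Q$ positive definite. The implicit function
theorem continues it over a maximal interval $0\le V_0<V_*$ on which $Q$ stays
positive definite. The derivative $\partial\phi/\partial V_0$ is the unique
minimizer of $\frac12Q[\theta]-\int(F/V_0)\theta\,dx$. It is nonnegative, because
replacing $\theta$ by $|\theta|$ does not increase this expression.

By Eq.~\eqref{eq:grad} and Gronwall's inequality, an equilibrium that takes a value
in $2\pi\mathbb Z$ is constant. This is impossible for $V_0>0$, so $0<\phi<2\pi$
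along the branch. Each of these solutions is a nondegenerate local minimum of $I$.
The energy argument of Appendix~\ref{app:stab}, applied to a small sphere in
$H^1(0,L)$ around it, shows that the medium holds for $V_0<V_*$.

Theorem~\ref{th:rate} gives $V_*\le V_c+\cE_cL$. As $V_0\uparrow V_*$, the
solutions increase and have bounded second derivatives. They converge in $C^1$ to
an equilibrium $\Phi$, with
\begin{equation}
-\Phi''+\sin\Phi=F_*,\qquad 0<\Phi<2\pi .
\end{equation}
By maximality, its Hessian is nonnegative and has a zero mode $\psi$, which can be
taken positive on $[0,L]$. The boundary conditions for $\psi$ allow us to continue
it by multiples of $|\Phi'|$ on each side. This gives
\begin{equation}\label{eq:zero}
\psi''=\psi\cos\Phi\ \text{ on }\mathbb R,\qquad \psi>0,\qquad \psi\in H^1(\mathbb R).
\end{equation}
In particular, the operator $-\partial_x^2+\cos\Phi$ is nonnegative.

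\begin{lemma}\label{lem:range}
One has $0<\Phi<\pi$ on $\mathbb R$. If $L\le\ln(1+\sqrt2)$, then $\Phi\ge\pi/2$ on
$[0,L]$.
\end{lemma}

\begin{pf}
Write $\cos(\Phi/2)=\tanh\xi$, so that $\cos\Phi=1-2\sech^2\xi$. The function $\xi$
is $C^1$, with $\xi'=-1$ for $x<0$ and $\xi'=1$ for $x>L$. Equation~\eqref{eq:grad}
says that $|\xi'|\le1$. We compare with the operator
$-\partial_x^2+1-2\sech^2x$, which is nonnegative and annihilates $\sech x$.

Suppose $\xi(x_0)=0$. Then $|\xi(x)|\le|x-x_0|$. The trial function $\sech(x-x_0)$
has negative energy for $-\partial_x^2+\cos\Phi$ unless equality holds for all $x$.
Equality would force $\xi=|x-x_0|$, which is not $C^1$. Thus $\xi>0$, that is,
$\Phi<\pi$.

Suppose next that $\xi(x_1)>L$ for some $x_1\in[0,L]$. Then
\[
\xi(x)>\zeta(x)=\min\{L-x_1+|x|,\ x_1+|x-L|\}\ge0 .
\]
The set $\{\zeta<r\}$ is the union of two intervals, centered at $0$ and $L$, with
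radii $(r-L+x_1)_+$ and $(r-x_1)_+$. For $0<r\le L$ their lengths add up to at most
$2r$. For $r>L$ they overlap, and the union has length $2r$. So the symmetric
decreasing rearrangement of $\sech^2\zeta$ is at most $\sech^2x$. Let $\psi^*$ be
the rearrangement of $\psi$. The Hardy--Littlewood and P\'olya--Szeg\H{o}
inequalities \cite{Lieb} give
\[
\int2\psi^2\sech^2\xi<\int2\psi^2\sech^2\zeta\le\int2(\psi^*)^2\sech^2x
\le\int\big[(\psi^{*\prime})^2+(\psi^*)^2\big]\le\int(\psi'^2+\psi^2).
\]
By Eq.~\eqref{eq:zero} the first and last integrals are equal, a contradiction.
Hence $\xi\le L$ on $[0,L]$, and there
$\cos(\Phi/2)\le\tanh\ln(1+\sqrt2)=1/\sqrt2$.
\end{pf}

\subsection{The Weights}

Define the Lipschitz functions
\begin{equation}
b=-\frac{\psi'}{\sin\Phi},\qquad n=\psi+b\Phi' .
\end{equation}
For $x<0$ we have $\psi=b_-\Phi'$, and for $x>L$ we have $\psi=-b_+\Phi'$, with
constants $b_\pm>0$. Thus $b=-b_-$ on the left, $b=b_+$ on the right, and $n=0$
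outside the step. Differentiation gives
\begin{equation}\label{eq:ids}
(n\sin\Phi)'=\psi'F_*,\qquad b'=-n\cot\Phi,\qquad n'=b'\Phi'-bF_* .
\end{equation}

By Lemma~\ref{lem:range} and Eq.~\eqref{eq:zero}, $\psi'$ is nonincreasing on
$[0,L]$. So $n\sin\Phi$ is first nondecreasing and then nonincreasing there. It
vanishes at both ends, and hence $n\ge0$. With $\rho=n/\sin\Phi\ge0$ we obtain
\begin{equation}\label{eq:rho}
n=\rho\sin\Phi,\qquad b'=-\rho\cos\Phi\ge0,\qquad \int b'\,dx=b_-+b_+ .
\end{equation}

\subsection{The Monotone Quantity}

Let $\phi$ be any motion under the load $F=\Lambda F_*$, where
$\Lambda=V_0/V_*\ge1$. Set
\begin{equation}
Y(t)=P_b(t)+\Lambda\int n\,\phi_t\,dx .
\end{equation}
Equations~\eqref{eq:eom} and \eqref{eq:local} give
\[
\dot Y=\int\big[b'\Pi-bF\phi_x+\Lambda(-n'\phi_x-n\sin\phi+nF)\big]dx .
\]
Insert the last identity of Eq.~\eqref{eq:ids} and complete the square:
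\begin{equation}\label{eq:Ydot}
\dot Y=\Lambda^2D+\int\Big[\tfrac12b'\phi_t^2+\tfrac12b'(\phi_x-\Lambda\Phi')^2
-b'+b'\cos\phi-\Lambda n\sin\phi\Big]dx ,
\end{equation}
where $D=\int(nF_*-\frac12b'\Phi'^2)\,dx$.

To evaluate $D$, apply Eq.~\eqref{eq:Ydot} to $\Lambda=1$ and $\phi=\Phi$, for which
$\dot Y=0$. With Eq.~\eqref{eq:rho}, this gives $D=\int(b'+\rho)\,dx$. For arbitrary
$\phi$,
\[
b'\cos\phi-\Lambda n\sin\phi\ge-\sqrt{b'^2+\Lambda^2n^2}
\ge-\rho\Big[1+\tfrac12(\Lambda^2-1)\sin^2\Phi\Big].
\]
Drop the squares in Eq.~\eqref{eq:Ydot} and use
$\frac12\rho(1+\cos^2\Phi)\ge b'$. We find
\begin{equation}\label{eq:Ylower}
\dot Y\ge(\Lambda^2-1)\int\Big[b'+\tfrac12\rho(1+\cos^2\Phi)\Big]dx
\ge2(\Lambda^2-1)(b_-+b_+).
\end{equation}

On the other hand, $\int n\phi_t\,dx=O(\sqrt t)$ by Lemma~\ref{lem:growth}, and
$\sup|b|\le b_-+b_+$. Along a sequence that defines a rate $\Gamma$,
Eq.~\eqref{eq:Pupper} therefore gives
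\[
\limsup_jY(t_j)/t_j\le\Gamma W(b_-+b_+).
\]
Comparison with Eq.~\eqref{eq:Ylower} yields $\Gamma W\ge2(\Lambda^2-1)$. For
$\Lambda>1$ this forces $W>0$ and proves Eq.~\eqref{eq:narrow}. In particular,
there is no equilibrium above $V_*$. Theorem~\ref{th:stab}(a) and (c) provide
equilibria of the given shape at heights slightly above $V_c$, so $V_*>V_c$.
\hfill$\square$

\end{document}
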